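\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Permanent self-trapping and quench dynamics of Bose-Einstein condensates in a double-well potential with pair tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $N$ bosons in a symmetric double-well (DW) potential with pair tunneling remain self-trapped forever. In the two-mode model, the infinite-time average of the population difference vanishes for every initial state unless the effective hopping takes one of $N$ quantized values. At these values, and below an explicit threshold, we prove a lower bound on the population difference that holds at finite $N$ and at all times for a condensate prepared in one well. For weak pair tunneling this threshold lies strictly below the mean-field one, and the average population difference jumps there, with an error-function crossover of width $N^{-1/2}$. For strong pair tunneling the transition is continuous and the critical population difference is of order $1/\ln N$. The two regimes meet at a tricritical point, where it is of order $N^{-1/8}$. All three scaling functions are derived with their prefactors. Finally, we find the critical Peierls phase beyond which a quench destroys permanent self-trapping.
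\end{abstract}

\maketitle

\section{Introduction}

Quantum self-trapping is a basic nonlinear effect of Bose-Einstein condensates (BECs) in a double-well (DW) potential \cite{Smerzi,Milburn,Albiez}. Strong or long-range interactions add pair tunneling and density-dependent tunneling to the usual Bose-Hubbard (BH) description \cite{Ananikian,Folling,Liang}, and these terms produce new phases, level crossings and number-parity effects \cite{Liang,Rubeni,Agboola}. Wen \textit{et al.} \cite{Wen} studied their dynamical consequences numerically for $N=50$ atoms. They found that pair tunneling can either induce or destroy self-trapping, and they examined sudden changes of the Peierls phase. Recently, Vianello, Mazzarella and Salasnich \cite{Vianello} worked out the mean-field conditions for self-trapping with pair tunneling and compared them with exact diagonalization. The classical motion of the equivalent spin model has also been solved \cite{Dual}. These results concern finite times or infinitely many atoms. For the standard BH dimer, Bardin, Minguzzi and Salasnich \cite{Bardin} proved that self-trapping always breaks down at finite $N$, whatever the initial state. Their proof uses the tridiagonal form of the Hamiltonian in the Fock basis, which pair tunneling destroys.

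On the other hand, it is known from molecular magnetism that the tunnel splittings of a biaxial spin vanish at special fields \cite{Garg}. Ke\c{c}ecio\u{g}lu and Garg \cite{KG} located these fields exactly, by rotating to two frames in which the Hamiltonian is a chain with a broken bond. Most recently, Ghassemi Tabrizi \cite{Tabrizi} identified the two associated projectors as a hidden symmetry and used them to count and characterize the degeneracies. A broken bond also underlies the many-body destruction of tunneling in rapidly driven junctions \cite{Gong}. However, the location of the degeneracies does not tell us whether a condensate stays in one well. A condensate typically populates of order $\sqrt N$ levels, in general only some of the levels are degenerate, and a degenerate level need not carry an appreciable imbalance. The conserved charge that is normally used to describe such symmetry-broken averages \cite{Corps} is conserved only as $N\to\infty$.

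In this work we solve the infinite-time problem for the DW system with pair tunneling, starting from the construction of Refs.~\cite{KG,Tabrizi}. First, we derive an exact operator identity for the time-averaged population difference, and obtain a necessary and sufficient condition for it to be nonzero. Second, we prove an explicit bound, valid at all times and at finite $N$, which shows that pair tunneling can make macroscopic self-trapping permanent. Third, we determine the sharp threshold of this effect and its finite-size scaling. For weak pair tunneling the threshold differs from the mean-field one, and the transition is discontinuous. Finally, we obtain the critical phase for a Peierls quench. We also show that all the self-trapping plateaus of Ref.~\cite{Wen} for symmetric wells and maximal initial imbalance are transient.

Section II defines the model, and Sec.~III treats the stationary states. The finite-$N$ bounds are proved in Sec.~IV, and the large-$N$ dynamics is derived in Sec.~V. Sections VI and VII deal with the threshold and with the quench. Section VIII concludes.

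\section{Model}

We take $N$ bosons in two symmetric wells, with the Hamiltonian
\begin{align}
\hat H={}&-\left(J_e e^{i\theta}\hat a_1^\dagger\hat a_2+\mathrm{H.c.}\right)+\frac{U_0}{2}\sum_{j=1,2}\hat n_j(\hat n_j-1)+(U_1+U_2)\hat n_1\hat n_2\notag\\
&+\frac{U_2}{2}\left(e^{2i\theta}\hat a_1^{\dagger2}\hat a_2^2+\mathrm{H.c.}\right),\qquad J_e=Je^{i\phi}-(N-1)U_3 .\label{H}
\end{align}
Here $J$ is the bare hopping, $U_0$ and $U_1$ are the on-site and inter-well interactions, $U_2$ is the pair tunneling, $U_3$ is the density-dependent tunneling, and $\theta$ is the Peierls phase. For $\phi=0$ this is the untilted model of Ref.~\cite{Wen}. The additional phase $\phi$ acts on the bare hopping alone. We write $U=U_0-U_1-U_2$ and assume
\begin{equation}
0<|U_2|<|U| .
\end{equation}
Both signs of $U$ and $U_2$ are allowed. Reference \cite{Wen} has $UU_2>0$, whereas $UU_2<0$ can occur in dipolar junctions \cite{Vianello}. The phase $\theta$ can be gauged away, and we set it to zero until Sec.~VII.

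With $\hat S_+=\hat a_1^\dagger\hat a_2$, $\hat S_z=(\hat n_1-\hat n_2)/2$ and $S=N/2$, we have, up to a constant,
\begin{equation}
\hat H=U\hat S_z^2+U_2(\hat S_x^2-\hat S_y^2)-J_e\hat S_+-J_e^*\hat S_- .
\end{equation}
After a rotation about the $z$ axis by a multiple of $\pi/2$, and again up to a constant,
\begin{equation}
\mathrm{sgn}(U)\hat H=(|U|-|U_2|)\hat S_z^2-2|U_2|\hat S_x^2-2J_\parallel\hat S_x-2J_\perp\hat S_y .
\end{equation}
For $UU_2<0$ we have $J_\parallel=|\mathrm{Re}\,J_e|$ and $|J_\perp|=|\mathrm{Im}\,J_e|$. For $UU_2>0$ the real and imaginary parts are interchanged. We introduce $c=\cos\alpha$ and $s=\sin\alpha$, with $0<\alpha<\pi/2$, and three further parameters:
\begin{equation}
s^2=\frac{2|U_2|}{|U|+|U_2|},\qquad \Omega=\sqrt{2|U_2|(|U|+|U_2|)},\qquad \lambda=\frac{2J_\parallel}{Nc\,\Omega},\qquad \gamma=\frac{2J_\perp}{N(|U|+|U_2|)} .
\end{equation}
We call the pair tunneling weak if $c>s$, that is, if $|U_2|<|U|/3$, and strong if $c<s$.

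In terms of $\hat{\mathbf r}=(\hat x,\hat y,\hat z)=\hat{\mathbf S}/S$, the reduced Hamiltonian is
\begin{equation}
\hat h=c^2\hat z^2-(s\hat x+c\lambda)^2-2\gamma\hat y=\tfrac12(\hat X\hat Y+\hat Y\hat X)-2\gamma\hat y,\label{h}
\end{equation}
where
\begin{equation}
\hat X=c\hat z+s\hat x+c\lambda,\qquad \hat Y=c\hat z-s\hat x-c\lambda,\qquad \hat X+\hat Y=2c\hat z .
\end{equation}
A state evolves as $\psi(\tau)=e^{-iS\hat h\tau}\psi$, with $\tau=\mathrm{sgn}(U)(|U|+|U_2|)St/\hbar$. Our arguments apply to either sign of $\tau$. The population difference is $z(\tau)=\langle\psi(\tau)|\hat z|\psi(\tau)\rangle$. Its infinite-time average at fixed $N$ is
\begin{equation}
\bar z=\langle\psi|\hat M|\psi\rangle,\qquad \hat M=\sum_\varepsilon\hat\Pi_\varepsilon\hat z\hat\Pi_\varepsilon,
\end{equation}
where $\hat\Pi_\varepsilon$ projects onto the eigenspace of $\hat h$ with eigenvalue $\varepsilon$.

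\section{Stationary states and the time-averaged population difference}

We first show that $\bar z\neq0$ for some initial state if and only if
\begin{equation}
J_\perp=0,\qquad 2J_\parallel=\ell\,\Omega,\qquad \ell\in\{N-1,N-3,\dots\},\quad \ell\ge0 .\label{quant}
\end{equation}
In that case $\lambda=\ell/(Nc)$. Moreover, let $\hat P$ and $\hat P'$ be the spectral projectors onto $\hat X>0$ and $\hat Y>0$. Under condition (\ref{quant}) both commute with $\hat h$, and
\begin{equation}
\hat M=\hat D\,(\hat P+\hat P'-1),\qquad \frac1{Nc}\le\hat D\le\frac1c,\label{M}
\end{equation}
where $\hat D$ is a function of $\hat h$. The values (\ref{quant}) are the degeneracy points of Ref.~\cite{KG} for zero tilt, and the projectors are those of Ref.~\cite{Tabrizi}. We repeat their short derivation and then prove equation (\ref{M}), which connects them to the dynamics.

Let $\Theta$ be the exchange of the wells combined with complex conjugation. This antiunitary map leaves $\hat x$, $\hat y$ and $\hat h$ unchanged, reverses $\hat z$, and takes $\hat X$ to $-\hat Y$. A nondegenerate eigenstate therefore has $\langle\hat z\rangle=0$.

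Put $\nu=Sc\lambda=J_\parallel/\Omega$. The eigenvalues of $\hat X$ are $(m+\nu)/S$, with $m=-S,\dots,S$. Since
\[
\hat Y=\cos2\alpha\,(c\hat z+s\hat x)-\sin2\alpha\,(c\hat x-s\hat z)-c\lambda,
\]
the Hamiltonian is tridiagonal in the eigenbasis of $\hat X$, with off-diagonal elements
\begin{equation}
h_{m+1,m}=\frac{\sqrt{(S-m)(S+m+1)}}{2S}\left[2i\gamma-\frac{\sin2\alpha}{S}\left(m+\nu+\frac12\right)\right].
\end{equation}
If none of these vanishes, an eigenvector is fixed by its first component. The spectrum is then simple, and $\hat M=0$. One of them vanishes precisely when equation (\ref{quant}) holds.

Assume now equation (\ref{quant}). The broken bond joins the eigenvalues $\pm1/N$ of $\hat X$. Hence $\hat P$ commutes with $\hat h$, and so does $\hat P'=\Theta(1-\hat P)\Theta^{-1}$. Each piece of the chain has a simple spectrum. An eigenspace is thus spanned by a unit vector $u_\varepsilon$ with $\hat Pu_\varepsilon=u_\varepsilon$, or by a unit vector $v_\varepsilon$ with $\hat Pv_\varepsilon=0$, or by both.

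Let $X_u\ge1/N$ and $X_v\le-1/N$ be the expectation values of $\hat X$ in these vectors. If one vector is absent, we use in its place any eigenvalue of $\hat X$ of the appropriate sign. Because $\hat X$ commutes with $\hat P$, it has no matrix element between $u_\varepsilon$ and $v_\varepsilon$. Therefore
\begin{align}
\hat\Pi_\varepsilon\hat X\hat\Pi_\varepsilon&=\left[X_v+(X_u-X_v)\hat P\right]\hat\Pi_\varepsilon,\notag\\
\hat\Pi_\varepsilon\hat Y\hat\Pi_\varepsilon&=-\left[X_v+(X_u-X_v)(1-\hat P')\right]\hat\Pi_\varepsilon,
\end{align}
where the second line is the image of the first under $\Theta$. Adding the two lines gives equation (\ref{M}), with $\hat D=(X_u-X_v)/2c$ on this eigenspace. The bounds on $\hat D$ follow from $2/N\le X_u-X_v\le2$.

It remains to check that $\hat M\ne0$. Otherwise $\hat P=1-\hat P'$ would commute with $\hat Y$. This is impossible, because $\hat Y$ has a nonzero matrix element on every bond of the chain.

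For $UU_2>0$ and $\phi=0$, condition (\ref{quant}) requires $J_e=0$ and odd $N$. Every run of Ref.~\cite{Wen} with symmetric wells and $N=50$ therefore has $\bar z=0$, the runs with $U_2=0$ being covered by Ref.~\cite{Bardin}. With a relative phase, the same interactions satisfy equation (\ref{quant}) when $J\cos\phi=(N-1)U_3$ and $2|J\sin\phi|=\ell\Omega$. For $UU_2<0$ no phase is needed, and it suffices to tune $J$.

\section{Dynamics from a maximal population difference at finite atom number}

Next we take $\psi=|N,0\rangle$ with $N\ge3$, and assume equation (\ref{quant}). Define
\begin{equation}
q_N=e^{-Nc^2(1-\lambda)^2/2},\qquad
z_*^2=\begin{cases}1-4s^2c^2\lambda^2,&c\ge s,\\ 1-\lambda^2,&c\le s.\end{cases}
\end{equation}
We prove that
\begin{align}
z(\tau)&\ge z_*^2-\frac{2}{c^2N}-\frac{16\,q_N}{c}\quad\text{for all }\tau, &&\text{if }\lambda<1,\label{lower}\\
|\bar z|&\le q_N/c, &&\text{if }\lambda>1.\label{upper}
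\end{align}
Since $z_*^2>0$ throughout $\lambda<1$, the sharp large-$N$ threshold of permanent self-trapping is $\lambda=1$. In the original parameters, the trapped side is
\begin{equation}
2J_\parallel<N\sqrt{2|U_2|\,(|U|-|U_2|)} .\label{geom}
\end{equation}
The bound is already useful for small systems. For $N=50$, $U_1=U_2=0.02U_0$ and $\ell=21$, equation (\ref{lower}) gives $z(\tau)>0.92$ at all times.

In the state $|N,0\rangle$, the operators $\hat X$ and $\hat Y$ are distributed as $1\pm c\lambda-2n/N$, where $n$ is binomial with $N$ trials and probability $(1-c)/2$. Their means are $c(1\pm\lambda)$. By Hoeffding's inequality \cite{Hoeffding}, each tail of $n$ at distance $d$ from its mean has probability at most $e^{-2d^2/N}$. Thus
\begin{equation}
\langle1-\hat P\rangle\le e^{-Nc^2(1+\lambda)^2/2}\le q_N,\qquad
\begin{cases}\langle1-\hat P'\rangle\le q_N,&\lambda<1,\\ \langle\hat P'\rangle\le q_N,&\lambda>1.\end{cases}\label{tails}
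\end{equation}
These probabilities are conserved. By equation (\ref{M}),
\begin{equation}
\bar z=\langle\hat D\hat P'\rangle-\langle\hat D(1-\hat P)\rangle .\label{zbar}
\end{equation}
For $\lambda>1$ both terms lie between $0$ and $q_N/c$, which proves equation (\ref{upper}).

For $\lambda<1$ we first bound $\langle\hat z^2\rangle$ by energy conservation. Put $b=sc\lambda$. Using $\hat{\mathbf r}^2=1+2/N$, we find that $\hat h+\hat L$ is a constant, where $\hat L=(\hat x+b)^2+c^2\hat y^2$. Hence $\langle\hat L\rangle=b^2+(1+c^2)/N$ at all times. For $c\ge s$,
\[
2\hat L+2b^2-\hat x^2-\hat y^2=(\hat x+2b)^2+(2c^2-1)\hat y^2\ge0,
\]
and so
\begin{equation}
\langle\hat z^2\rangle\ge1-4b^2-\frac{2c^2}{N}.\label{z2a}
\end{equation}
For $c\le s$ we use $c^2\hat z^2\ge\hat h$ instead, which gives
\begin{equation}
\langle\hat z^2\rangle\ge1-\lambda^2-\frac{s^2}{c^2N}.\label{z2b}
\end{equation}

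The projectors now fix the sign of the imbalance. Let $\varphi=(1-\hat z)\psi(\tau)$. The identity $\hat z-\hat z^2=(1-\hat z)\hat z(1-\hat z)+\hat z(1-\hat z)\hat z$ implies
\begin{equation}
z(\tau)-\langle\hat z^2\rangle\ge\frac{1}{2c}\langle\varphi|\hat X+\hat Y|\varphi\rangle .\label{sign}
\end{equation}
We have $\langle\varphi|\hat X|\varphi\rangle\ge-\||\hat X|^{1/2}(1-\hat P)\varphi\|^2$, and
\[
(1-\hat P)\varphi=-(1-\hat P)\hat z\hat P\psi(\tau)+(1-\hat P)(1-\hat z)(1-\hat P)\psi(\tau).
\]
In the eigenbasis of $\hat X$, the operator $\hat z$ is tridiagonal, with off-diagonal elements of modulus at most $s(N+1)/2N\le s/\sqrt2$. The first vector on the right therefore lies on the single site where $\hat X=-1/N$, and its norm is at most $s/\sqrt2$. The second has norm at most $2\sqrt{q_N}$. Since $|\hat X|\le2$,
\[
\langle\varphi|\hat X|\varphi\rangle\ge-\left(\frac{s}{\sqrt{2N}}+\sqrt{8q_N}\right)^2\ge-\frac{s^2}{N}-16q_N .
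\]
The same argument applies to $\hat Y$ and $\hat P'$. Combining these estimates with equations (\ref{z2a})--(\ref{sign}) proves equation (\ref{lower}).

Although condition (\ref{quant}) depends on the parity of $N$, the density-dependent tunneling can compensate for this. Take $UU_2<0$, $\phi=0$, $U_3=\Omega/2$ and $J=k\Omega$, with $k$ a positive integer. Then $\ell=|2k+1-N|$, and equation (\ref{quant}) holds for every $N>k$ simultaneously. The bound (\ref{lower}) applies throughout
\begin{equation}
\frac{2k+1}{1+c}<N<\frac{2k+1}{1-c}.
\end{equation}
For these couplings, permanent self-trapping survives fluctuations of the atom number from one run to the next.

\section{Long-time dynamics of the DW system at large atom number}

We now let $N\to\infty$ at fixed $\alpha$, with $\lambda$ and $\gamma$ converging to limits that we denote by the same letters. This is the usual mean-field scaling. We allow any fully condensed initial states, meaning that $\langle\hat{\mathbf r}\rangle\to\mathbf r_0$ with $|\mathbf r_0|=1$, and we take $z_0>0$. The symbols $h$, $X$ and $Y$ without hats denote the classical functions on the unit sphere, and $\varepsilon_0=h(\mathbf r_0)$. The letter $C$ denotes constants independent of $N$.

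The level set $h=\varepsilon$ lies above an ellipse in the $xy$ plane,
\begin{equation}
x=-b+R\cos\vartheta,\qquad y=-\frac{\gamma}{c^2}+\frac Rc\sin\vartheta,\qquad R^2=c^2-c^4\lambda^2+\frac{\gamma^2}{c^2}-\varepsilon ,\label{ellipse}
\end{equation}
with $b=sc\lambda$ as before. On this set $z^2=f_\varepsilon(\vartheta)$, where $f_\varepsilon=1-x^2-y^2$. The mean-field equation $\dot{\mathbf r}=\nabla h\times\mathbf r$ gives $\dot\vartheta=2cz$. Mean-field self-trapping means $\min f_\varepsilon>0$. We write $[w]$ for the mean of a periodic function $w(\vartheta)$, and define
\begin{equation}
Z(\varepsilon)=\begin{cases}1\big/\big[f_\varepsilon^{-1/2}\big],&\min f_\varepsilon>0,\\0,&\text{otherwise.}\end{cases}\label{Z}
\end{equation}
For $\gamma=0$, equation (\ref{h}) gives the explicit form
\begin{equation}
f_\varepsilon=\frac{\varepsilon}{c^2}+A^2,\qquad A=c^2\lambda+\frac{sR}{c}\cos\vartheta .\label{fA}
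\end{equation}

The result has two parts. For arbitrary parameters there is a $\kappa>0$ such that
\begin{equation}
\frac1{T_N}\int_0^{T_N}z(\tau)\,d\tau\to Z(\varepsilon_0)\qquad\text{whenever }T_N\to\infty,\quad T_N\le e^{\kappa N}.\label{plateau}
\end{equation}
If equation (\ref{quant}) holds for each $N$, the infinite-time average obeys
\begin{equation}
\bar z\to\begin{cases}Z(\varepsilon_0)>0,&\varepsilon_0>0,\\0,&\varepsilon_0<0,\end{cases}\label{infinite}
\end{equation}
and for $\varepsilon_0>0$ we also have $\inf_\tau z(\tau)\to\min\sqrt{f_{\varepsilon_0}}$.

To prove these statements we use the Husimi representation \cite{Trimborn}. Let $|\mathbf r\rangle=\zeta^{\otimes N}$ be the coherent state whose spinor $\zeta$ has Bloch vector $\mathbf r$. For a positive operator $\hat\rho$ of trace at most one, put
\[
\mathbb E\,G=\frac{N+1}{4\pi}\int G(\mathbf r)\langle\mathbf r|\hat\rho|\mathbf r\rangle\,d^2r .
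\]
The Pauli matrices act as $\sigma_j\zeta=r_j\zeta+\beta_j\zeta^\perp$, so $\hat r_j|\mathbf r\rangle$ equals $(r_j+N^{-1}\beta_j\partial_\omega)(\zeta+\omega\zeta^\perp)^{\otimes N}$ at $\omega=0$. Consequently, for any operator $\hat B$,
\begin{equation}
\langle\mathbf r|\hat B\hat r_j|\mathbf r\rangle=\left(r_j+V_j/N\right)\langle\mathbf r|\hat B|\mathbf r\rangle,\label{V}
\end{equation}
where $V_j$ is a smooth complex vector field independent of $N$. Multiplication from the left gives the conjugate field. Integration by parts then yields the standard relations
\begin{equation}
\mathrm{Tr}\,\hat\rho\,p(\hat{\mathbf r})=\mathbb E\,p+O(1/N),\qquad \frac{d}{d\tau}\mathbb E\,G=\mathbb E\,\dot G+O(\|G\|_{C^2}/N).\label{hus}
\end{equation}
Here $p$ is any fixed polynomial and $\dot G$ is the derivative along the mean-field flow. Only two derivatives of $G$ occur because $\hat h$ is quadratic. By polynomial approximation, the spectral distributions of $\hat h$, $\hat X$, $\hat Y$ and $\hat z$ have the same weak limits as the Husimi distributions of $h$, $X$, $Y$ and $z$.

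Consider the state averaged over a time $T_N\to\infty$, or over infinite time. Let $\mu$ be any subsequential limit of its Husimi measure. By energy conservation, $\mu$ is supported on $h=\varepsilon_0$. By equation (\ref{hus}), $\int\dot G\,d\mu=0$ for every smooth $G$. If $R>0$, we choose $G$ to be a function of $\vartheta$ near the level set, with $dG/d\vartheta=w-[w]$. This gives
\begin{equation}
[w]\int z\,d\mu=\int z\,w(\vartheta)\,d\mu .\label{virial}
\end{equation}
If $\min f_{\varepsilon_0}>0$, we take $w=f_{\varepsilon_0}^{-1/2}$. If $\min f_{\varepsilon_0}<0$, we take a nonzero $w\ge0$ supported where $f_{\varepsilon_0}<0$, so that the right side vanishes. If $\min f_{\varepsilon_0}=0$, we take $w=(f_{\varepsilon_0}+\eta)^{-1/2}$ with $\eta\downarrow0$, so that the right side stays bounded while $[w]$ diverges. In every case
\begin{equation}
\int z\,d\mu=Z(\varepsilon_0)\int\mathrm{sgn}\,z\,d\mu .\label{musign}
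\end{equation}
For $R=0$ this equation is immediate. It remains to find the weights of the two hemispheres.

Assume first equation (\ref{quant}). If $\varepsilon_0<0$, then $X(\mathbf r_0)$ and $Y(\mathbf r_0)$ have opposite signs. Hence $\|(\hat P+\hat P'-1)\psi\|\to0$, and equation (\ref{M}) gives $\bar z\to0$. If $\varepsilon_0>0$, both are positive, so the conserved weights $\langle\hat P\rangle$ and $\langle\hat P'\rangle$ tend to one. Every limit measure, whether time-averaged or taken at arbitrary times $\tau_N$, is then supported in $X,Y\ge0$. It therefore lies on the upper orbit $z=\sqrt{f_{\varepsilon_0}}$, and $\min f_{\varepsilon_0}>0$ by equation (\ref{fA}). This proves equation (\ref{infinite}) and the lower bound on $\inf_\tau z(\tau)$. The matching upper bound holds because, by equation (\ref{hus}), $z(\tau)$ follows the mean-field orbit during its first period.

For equation (\ref{plateau}) only the case $\min f_{\varepsilon_0}>0$ remains, and we use an Agmon estimate \cite{Agmon}. The ellipse now lies inside the open unit disk, so there is a $\delta>0$ such that $h\le\varepsilon_0-3\delta$ for $|z|\le\delta$. For large $N$, every unit vector supported in $|\hat z|\le\delta$ then has $\langle\hat h\rangle\le\varepsilon_0-2\delta$. Let $u$ be a unit eigenvector with $\varepsilon\ge\varepsilon_0-\delta$. In the Fock basis $\hat S_z=m$, put $F_m=\exp[k\max(\delta S-|m|,0)]-1$, with $0<k<1$. The matrix $h_{mm'}$ is bounded and vanishes for $|m-m'|>2$, so
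\[
\delta\|Fu\|^2\le\langle Fu|\varepsilon-\hat h|Fu\rangle=\frac12\sum_{m,m'}(F_m-F_{m'})^2u_m^*h_{mm'}u_{m'}\le Ck^2\left(1+\|Fu\|^2\right).
\]
For small fixed $k$ this gives $|u_m|\le Ce^{-k\delta S}$ for $|m|\le2$. Projecting $\psi$ onto $\hat h\ge\varepsilon_0-\delta$ changes it by $o(1)$, uniformly in time. In the projected state, the probability of $\hat z>0$ changes at a rate of at most $CN^2e^{-k\delta N}$. This probability thus remains $1-o(1)$ up to the time $e^{k\delta N/2}$, which proves equation (\ref{plateau}).

We now return to $\psi=|N,0\rangle$. In the setting of Ref.~\cite{Wen} we have $\lambda=0$ and $\min f_{\varepsilon_0}=1-4\gamma^2/c^4$. With $U_1=U_2$, $U_3=2.5U_2$ and $\widetilde U_j=NU_j/2J$, the mean-field condition for a plateau reads
\begin{equation}
|\widetilde U_0-3\widetilde U_2|>2\left|1-5\widetilde U_2(N-1)/N\right| .
\end{equation}
Among the eight runs with pair tunneling in figures 4 and 5 of that work, it holds exactly for $(\widetilde U_0,\widetilde U_2)=(1.2,0.24)$, $(4,0.08)$ and $(-4,-0.08)$. These are the three runs reported to be self-trapped. Such plateaus last exponentially long in $N$ by equation (\ref{plateau}), but they average to zero by Sec.~III.

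Under condition (\ref{quant}) we have instead $\varepsilon_0=c^2(1-\lambda^2)$ and $\min f_{\varepsilon_0}=z_*^2$. For weak pair tunneling the mean-field condition is $\lambda<1/\sin2\alpha$, or
\begin{equation}
2J_\parallel<N\,\frac{|U|+|U_2|}{2}.\label{arith}
\end{equation}
Equations (\ref{geom}) and (\ref{arith}) contain the geometric and the arithmetic mean of the same two energies, $2|U_2|$ and $|U|-|U_2|$. Between the two thresholds the condensate is trapped for an exponentially long time, yet $\bar z$ is exponentially small. Exact degeneracies in the spectrum and mean-field trapping, even taken together, are therefore not sufficient for permanent self-trapping.

\section{Finite-size scaling at the threshold of permanent self-trapping}

Now we resolve the transition at $\lambda=1$ for $\psi=|N,0\rangle$. We let $N\to\infty$ through parameters satisfying equation (\ref{quant}), in such a way that
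\begin{equation}
\sqrt N\,(1-\lambda)\,c/s\to\xi .
\end{equation}
Any real $\xi$ can be reached, since the allowed values of $\lambda$ have spacing $2/(Nc)$. Let $\Phi$ be the standard normal distribution function. We prove that
\begin{align}
\bar z&\to\sqrt{\frac{|U|-3|U_2|}{|U|+|U_2|}}\;\Phi(\xi), &&|U_2|<|U|/3,\label{first}\\
N^{1/8}\,\bar z&\to\frac{2^{5/4}\pi^{3/2}}{\Gamma(1/4)^2}\int_0^\infty v^{1/4}\,\frac{e^{-(v-\xi)^2/2}}{\sqrt{2\pi}}\,dv, &&|U_2|=|U|/3,\label{tri}\\
(\ln N)\,\bar z&\to2\pi\sqrt{\frac{3|U_2|-|U|}{|U|+|U_2|}}\;\Phi(\xi), &&|U_2|>|U|/3.\label{log}
\end{align}
Thus a line of discontinuous transitions meets a line of continuous ones at $|U_2|=|U|/3$, which we call the tricritical point. For $U_1=U_2$ and $UU_2>0$ it lies at $U_2=0.2U_0$.

We begin with the energy distribution. Identify $|N-n,n\rangle$ with the $n$th state of an oscillator with annihilation operator $\hat a$. On each fixed oscillator state, both $\sqrt N\,\hat Y/s$ and $\sqrt N\,\hat h/(2cs)$ converge to $\xi-\hat a-\hat a^\dagger$. These states span a core of the limit operator, which has no eigenvalues. The spectral projectors onto intervals therefore converge strongly \cite{RS}. It follows that
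\begin{equation}
v=\sqrt N\,\varepsilon/(2cs)
\end{equation}
is asymptotically normal, with mean $\xi$ and unit variance. Its second moment is bounded, because $\|\hat h\psi\|=O(N^{-1/2})$. It also follows that
\begin{equation}
\langle\hat P'\rangle\to\Phi(\xi),\qquad \big\|\hat P'\psi-\mathbf 1(\hat h>0)\psi\big\|\to0 .\label{clt}
\end{equation}
In addition, $\|(1-\hat P)\psi\|$ is exponentially small by equation (\ref{tails}).

Consider first $c>s$. At $\lambda=1$ the region $Y\ge0$ is a cap of angular radius $\alpha$ about $(-s,0,c)$. On this cap $z\ge\cos2\alpha>0$ and $X\ge\cos3\alpha+\cos\alpha>0$. Hence $\|(1-\hat P)\hat P'\psi\|\to0$, and equations (\ref{M}) and (\ref{zbar}) give
\[
\bar z=\langle\hat P'\psi|\hat M|\hat P'\psi\rangle+o(1).
\]
Every limit measure of the time-averaged state $\hat P'\psi$ has mass $\Phi(\xi)$ and is supported in $h=0$, $z>0$. By equation (\ref{musign}), $\bar z\to\Phi(\xi)Z(0)$. Here $f_0=(c^2+s^2\cos\vartheta)^2$, so $Z(0)=\sqrt{c^2-s^2}$. This is equation (\ref{first}).

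For $c\le s$ the average tends to zero, and we need a relative estimate for individual eigenstates. Let $\mathbb E$ refer to a unit eigenvector with $|\varepsilon|\le N^{-1/4}$. All error terms below are uniform over such vectors. At $\lambda=1$ the function $A$ has zeros, and every orbit on $h=0$ converges to a fixed point with $X=Y=0$. The limit measures are invariant, so they are supported on these points, where $\nabla h=0$. Thus $\mathbb E\,Y^2\to0$ and $\mathbb E\,|\nabla h|\to0$. We apply equation (\ref{V}) to $\hat\rho(\hat h-\varepsilon)=0$, multiply by $h-\varepsilon$, and integrate by parts. The terms of order $1/N$ contain at most one derivative, so
\begin{equation}
\mathbb E\,(h-\varepsilon)^2\le\frac CN\,\mathbb E\left(|\nabla h|+|h-\varepsilon|\right)+\frac{C}{N^2}=o(1/N).\label{narrow}
\end{equation}

Fix $\delta>0$, and put $\eta=\delta N^{-1/2}$ and $w=(f_\varepsilon^2+\eta^2)^{-1/4}$. Then $w=O(N^{1/4})$ and $w'=O(N^{3/4})$. In equation (\ref{hus}) we take
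\[
G=\chi(h)\int_0^\vartheta(w-[w])\,d\vartheta' ,
\]
where $\chi$ is a fixed smooth cutoff that equals one near $h=0$ and vanishes for $|h|\ge c^2s^2/2$. The radius $R$ is bounded away from zero on the support of $\chi$, so $\|G\|_{C^2}=O(N^{3/4})$. Since the state is stationary,
\[
\mathbb E\,(\chi zw)-[w]\,\mathbb E\,(\chi z)=O(N^{-1/4}).
\]
By equations (\ref{hus}) and (\ref{narrow}), $\mathbb E\,(1-\chi)=O(1/N)$ and $\mathbb E\,(\chi z)=\langle\hat z\rangle+O(1/N)$. On the support of $\chi$ we have $|z^2-f_\varepsilon(\vartheta)|\le C|h-\varepsilon|$, and hence
\[
\left|zw-\frac{z}{(z^4+\eta^2)^{1/4}}\right|\le\left|\frac{\sqrt{z^4+\eta^2}}{\sqrt{f_\varepsilon^2+\eta^2}}-1\right|\le\frac{C|h-\varepsilon|}{\eta}.
\]
The mean of the right side tends to zero by equation (\ref{narrow}). We conclude that
\begin{equation}
[w]\,\langle\hat z\rangle=\mathbb E\,\frac{z}{(z^4+\eta^2)^{1/4}}+o(1).\label{key}
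\end{equation}

Equation (\ref{key}) first yields a bound for all levels. Let $a_N=1/\ln N$ for $c<s$, and $a_N=N^{-1/8}$ for $c=s$. Take $\delta=1$ and use $w\ge(A^2+|\varepsilon|/c^2+\eta)^{-1/2}$. For $c<s$, the function $A$ has two simple zeros, at which $|A'|\to\sqrt{s^2-c^2}$, and so $[w]\ge(\ln N)/C$. For $c=s$,
\begin{equation}
A(\pi+\beta)=O(|\varepsilon|+N^{-1/2})+\beta^2/4+O(\beta^4),\label{quartic}
\end{equation}
and so $[w]\ge(|\varepsilon|+\eta)^{-1/4}/C$. Since equation (\ref{key}) holds for every unit vector of the eigenspace, in both cases
\begin{equation}
\|\hat M\hat\Pi_\varepsilon\|\le Ca_N(1+|v|).\label{dom}
\end{equation}
For $|\varepsilon|>N^{-1/4}$ this bound holds trivially.

Equation (\ref{key}) also determines the imbalance of $u_\varepsilon$ when $v_0\le v\le1/v_0$, for any fixed $v_0>0$. By equation (\ref{narrow}), $c^2z^2\ge h\ge\varepsilon/2$ with Husimi probability $1-o(1)$. If also $z<0$, then $X$ and $Y$ are both negative, and $X_-|Y|\ge\varepsilon/2$, where $X_-=\max(-X,0)$. The Husimi distribution of $X$ is a mixture of its distributions in the eigenstates of $\hat X$. In the $m$th eigenstate, $(1+cz+sx)/2$ has the beta distribution with parameters $S\pm m+1$, so $X$ deviates from the eigenvalue by $O(N^{-1/2})$ in root mean square. Only positive eigenvalues occur in $u_\varepsilon$, and thus $\mathbb E\,X_-^2=O(1/N)$. The probability that $h\ge\varepsilon/2$ and $z<0$ is therefore at most
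\[
\frac2\varepsilon\left(\mathbb E\,X_-^2\;\mathbb E\,Y^2\right)^{1/2}\to0 .
\]
The right side of equation (\ref{key}) is then $1+O(\delta^2/v_0^2)+o(1)$. Moreover, $[w]Z(\varepsilon)=1+O(\delta^2/v_0^2)$, because $f_\varepsilon\ge\varepsilon/c^2$. Since $\delta$ is arbitrary,
\begin{equation}
\langle u_\varepsilon|\hat z|u_\varepsilon\rangle=Z(\varepsilon)\,(1+o(1)),\qquad v_0\le v\le1/v_0 .\label{level}
\end{equation}
In this range the integral in equation (\ref{Z}) is dominated by the neighborhoods of the minima of $A^2$. Using the two simple zeros for $c<s$, and equation (\ref{quartic}) together with $\int_{-\infty}^{\infty}(1+\beta^4)^{-1/2}d\beta=\Gamma(1/4)^2/(2\sqrt\pi)$ for $c=s$, we obtain
\begin{equation}
Z(\varepsilon)\sim\frac{\pi\sqrt{s^2-c^2}}{\ln(1/\varepsilon)}\quad(c<s),\qquad Z(\varepsilon)\sim\frac{2\pi^{3/2}}{\Gamma(1/4)^2}\,(2\varepsilon)^{1/4}\quad(c=s).\label{Zasym}
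\end{equation}

It remains to sum over the levels. Up to an exponentially small error,
\[
\bar z=\sum_\varepsilon p_\varepsilon\langle u_\varepsilon|\hat z|u_\varepsilon\rangle,\qquad p_\varepsilon=|\langle u_\varepsilon|\psi\rangle|^2 .
\]
Equation (\ref{M}) gives $\hat Mu_\varepsilon=\hat D\hat P'u_\varepsilon$, and therefore
\[
0\le\langle u_\varepsilon|\hat z|u_\varepsilon\rangle\le\|\hat M\hat\Pi_\varepsilon\|\,\|\hat P'u_\varepsilon\| .
\]
By equation (\ref{clt}), $\sum_{\varepsilon\le0}p_\varepsilon\|\hat P'u_\varepsilon\|^2\to0$. The Cauchy-Schwarz inequality and equation (\ref{dom}) then show that the levels with $\varepsilon\le0$ contribute $o(a_N)$. They also show that the levels with $0<v<v_0$ or $v>1/v_0$ contribute an arbitrarily small multiple of $a_N$ when $v_0$ is small. For the remaining levels we average equations (\ref{level}) and (\ref{Zasym}) over the normal distribution of $v$, and then let $v_0\to0$. This proves equations (\ref{tri}) and (\ref{log}).

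\section{Quench of the Peierls phase}

Finally, we consider the protocol of Ref.~\cite{Wen}, in which the system starts in a ground state and the Peierls phase is switched from $0$ to $\theta\in[0,\pi]$. We take attractive interactions, $U<0$, assume equation (\ref{quant}), and let $N\to\infty$ with $0<c\lambda<1$. The initial state is the ground state localized in the left well, which is constructed below.

If $\lambda^2(1+3s^2)<1$, the self-trapping is permanent after every quench. If $\lambda^2(1+3s^2)>1$, there is a critical phase given by
\begin{equation}
\cos\theta_c=\frac{1-\sqrt{\lambda^{-2}-s^2c^2}}{s^2}.\label{thetac}
\end{equation}
For $\theta<\theta_c$ the population difference stays above a positive constant at all times, and for $\theta>\theta_c$ we have $\bar z\to0$. At $\theta_c$ the limiting average drops by $\sqrt{c^2\lambda^2-s^2}$ if $c\lambda>s$, and it vanishes continuously otherwise.

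To see this, note that the ground states of $\hat H$ maximize $\hat h$. By equation (\ref{hus}) they concentrate at the two classical maxima $\mathbf r_\pm=(-b,0,\pm\sqrt{1-b^2})$. At these points $h=c^2(1-c^2\lambda^2)>0$, so $X$ has the sign of $z$. Applying $\hat P$ to a ground state, or to its image under $\Theta$, thus produces an exact ground state condensed at $\mathbf r_+$.

Since $\hat H(\theta)=e^{i\theta\hat S_z}\hat H(0)e^{-i\theta\hat S_z}$, the quench is equivalent to rotating this state about the $z$ axis. The rotated point has $x_0=-b\cos\theta$, and its energy is
\begin{equation}
\varepsilon_0=c^2\left\{1-\lambda^2\left[s^2c^2+(1-s^2\cos\theta)^2\right]\right\}.
\end{equation}
This decreases with $\theta$ and equals $c^2[1-\lambda^2(1+3s^2)]$ at $\theta=\pi$. Its zero is given by equation (\ref{thetac}), so equation (\ref{infinite}) yields the stated regimes. As $\varepsilon_0\downarrow0$, equation (\ref{fA}) gives $f_{\varepsilon_0}\to A^2$, with $A=c^2\lambda+s\sqrt{1-c^2\lambda^2}\cos\vartheta$. The harmonic mean of $|A|$ is $\sqrt{c^2\lambda^2-s^2}$ for $c\lambda>s$ and zero otherwise, which is the stated drop.

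\section{Conclusion}

We have determined when self-trapping in a symmetric DW potential with pair tunneling survives for infinite time. A nonzero average population difference is possible exactly at the quantized hoppings (\ref{quant}). There, below the threshold (\ref{geom}), a condensate prepared in one well obeys the bound (\ref{lower}) at all times, so the no-go theorem for the BH dimer does not extend to junctions with pair tunneling. The infinite-time phase diagram differs from the mean-field one. It contains a discontinuous transition, a continuous transition and a tricritical point, with the scaling laws (\ref{first})--(\ref{log}), and it has a critical phase for Peierls quenches.

These results concern the closed two-mode model with symmetric wells, and strict permanence requires exact tuning of the hopping. Away from the quantized values the trapping time is finite, although at least exponentially large in $N$. The effects of higher modes and of atom loss remain to be studied.

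\end{document}
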